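\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\bA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\set}{\mathrm{set}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sch}{\mathrm{sch}}
\newcommand{\RV}{\mathrm{RV}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rtsp}{rtsp}
\DeclareMathOperator{\Rid}{Rid}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Riso-stratifications of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
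To every scheme of finite type over an algebraically closed field of characteristic $0$ we attach a canonical stratification, defined by a triviality condition on infinitesimal neighbourhoods. It commutes with smooth morphisms and satisfies Whitney's conditions. Along its strata the scheme is normally flat, and both local motivic Poincar\'e series are computed by a transversal slice. Neither of the two known riso-stratifications has all these properties. In particular, we disprove Monreal's conjecture that the riso-triviality space lies in the ridge, with a counterexample which is a normal threefold. We also answer two questions of Bradley-Williams and Halupczok: their algebraic riso-stratification does not depend on the embedding, and it can differ from the set-theoretic one on a normal complete intersection.
\end{abstract}

\section{Introduction}

There are two classical ways to say that a variety $X$ is equally singular along a smooth subvariety $S$. Whitney's conditions \cite{Wh} concern the set $X$ and control its topology. Hironaka's normal flatness \cite{Hi} concerns the scheme $X$ and makes $S$ a permissible centre for resolution. Bradley-Williams and Halupczok \cite{BWH} proposed a third way. They ask that on the infinitesimal neighbourhood of each point of $S$, the set $X$ becomes translation invariant along $S$ after a small perturbation, called a risometry. Their main theorem implies that this condition cuts out constructible strata. The resulting \emph{riso-stratification} is Whitney regular, and it controls the Poincar\'e series counting liftable jets.

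How much of the scheme structure does this condition see? To control the series counting all jets, a second stratification is introduced in \cite{BWH}, the \emph{algebraic} riso-stratification of a closed subscheme of $\bA^n$. Two questions about it are left open there: whether it differs from the first one when $X$ is reduced \cite[\S1.5]{BWH}, and whether it is independent of the embedding, so that it extends to arbitrary schemes \cite[\S4.7]{BWH}.

Monreal \cite{Mo} recently proved that the set-theoretic riso-stratification is independent of the embedding and commutes with smooth morphisms. He also showed that the directions of riso-triviality at $x$ stabilize the reduced tangent cone. With a view to resolution of singularities, he conjectured that for reduced $X$ they stabilize the tangent cone as a scheme, that is, they lie in the \emph{ridge} $\Rid_x(X)$. A proof for normal germs is announced in the introduction of \cite{Mo}.

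We show that the conjecture is false, already for normal germs. We then give a stronger notion of triviality for which it holds, and which still yields a canonical stratification.

\subsection{Residue schemes}
Let $X\subseteq\bA^n_k$ be a closed subscheme and let $K=k(\!(t^{\mathbb Q})\!)$. Given $a\in K^n$ and an infinitesimal $\lambda\in K^\times$, move $a$ to the origin, magnify by $\lambda^{-1}$, and take the flat limit over the residue field. The result is a closed subscheme $X(a,\lambda)\subseteq\bA^n_k$, which we call a \emph{residue scheme}. For $a\in X(k)$ it is the tangent cone at $a$.

A risometry preserving the set $X(K)$ preserves the supports of the residue schemes. We ask it to preserve the residue schemes themselves, and also the leading term of the equations of $X$. This gives the \emph{schematic riso-stratification}.

Residue schemes are not new. They are special fibres of dilatations, and they are closely related to the sequences of Hilbert--Samuel functions which Hickel \cite{Hk}, following Nash and Lejeune-Jalabert, attaches to an arc. What we need is that all the residue schemes at $a$ together can be coded in the leading term structure of $K$, so that the results of \cite{BWH} apply.

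\subsection{Summary of the results}
Let $k$ be algebraically closed of characteristic $0$.
\begin{enumerate}
\item The algebraic and the schematic riso-stratification do not depend on the embedding. They extend to all $k$-schemes of finite type and commute with smooth morphisms (Theorem~\ref{thm:functorial}).
\item The schematic riso-stratification is Whitney regular. The scheme is normally flat along its strata, their tangent spaces lie in the ridge, and both local motivic Poincar\'e series are computed by transversal slices (Theorem~\ref{thm:main}).
\item There is a normal threefold with a one-dimensional set-theoretic riso-stratum along which the embedding dimension jumps. At the jump, the tangent line of the stratum is not in the ridge (Theorem~\ref{thm:ridge}).
\item There is a normal complete intersection whose set-theoretic and algebraic riso-stratifications differ. The series counting all its jets is not computed by a transversal slice to the set-theoretic stratum (Theorem~\ref{thm:jets}).
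\end{enumerate}

The scope of these results is limited. Items (1) and (2) rest on the definability theorem of \cite{BWH}, which is deeper than anything proved here. We obtain permissible centres but no resolution algorithm, and we prove nothing in positive characteristic.

\subsection{Outline of the paper}
Section~\ref{sec:setting} fixes notation and states what we use from \cite{BWH}. Section~\ref{sec:constr} contains the construction and the proof of (1). Section~\ref{sec:props} proves (2), and Section~\ref{sec:ex} gives the examples (3) and (4).

\section{Setting}\label{sec:setting}

\subsection{Notation and conventions}
Throughout, $k$ is algebraically closed of characteristic $0$. The Hahn field $K=k(\!(t^{\mathbb Q})\!)$ has valuation ring $\cO$, maximal ideal $\cM$ and residue map $\res$. The valuation is written multiplicatively, and $K^n$ carries the maximum norm. For $a,b\in K^n$ we write $\rv(a)=\rv(b)$ if $a=b$ or $|a-b|<|a|$.

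The infinitesimal neighbourhood of $x\in k^n$ is $U_x=x+\cM^n$. Every $g\in k[[x_1,\dots,x_n]]$ converges on $U_0$, where it satisfies $|g(a)|\le1$ and $|g(a)-g(b)|\le|a-b|$.

For a closed point $x$ of a $k$-scheme $X$, we write $C_xX$ for the tangent cone, considered as a scheme. In characteristic $0$, the ridge $\Rid_x(X)$ is the vector space of those $v\in T_xX$ for which $C_xX+v=C_xX$ as schemes.

\subsection{Risometries and riso-triviality}
A \emph{risometry} of $U_x$ is a bijection $\psi\colon U_x\to U_x$ such that
\begin{equation}\label{eq:riso}
\rv(\psi(a)-\psi(b))=\rv(a-b)\qquad(a,b\in U_x).
\end{equation}
A \emph{colouring} is a map $\chi$ from $U_x$ to some set. Subsets are treated as colourings through their indicator functions, and a finite tuple of colourings is treated as a single one.

Let $V\subseteq k^n$ be a subspace and put $V_K=V\otimes K$. The colouring $\chi$ is \emph{$V$-trivial} if there is a risometry $\psi$, called a \emph{straightener}, such that $\chi\circ\psi$ is invariant under translation by $V_K\cap\cM^n$. This depends only on the partition of $U_x$ into fibres of $\chi$.

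The following facts hold for arbitrary colourings. They are Proposition~2.3.12, Lemma~3.3.5, Remark~3.3.10 and Lemma~3.3.14 of \cite{BWH}.
\begin{itemize}
\item[(R1)] There is a largest $V$ for which $\chi$ is $V$-trivial. We denote it by $\rtsp_x(\chi)$.
\item[(R2)] Every map $U_x\to U_x$ satisfying \eqref{eq:riso} is surjective.
\item[(R3)] If $\chi$ is $V$-trivial and $k^n=V\oplus W$, then there is a straightener which is the identity on $F=(x+W_K)\cap U_x$.
\item[(R4)] In the situation of (R3), $\rtsp_x(\chi)=V\oplus\rtsp_x(\chi|_F)$.
\end{itemize}

\subsection{Riso-stratifications}
We regard $K$ as a valued field with constants for the elements of $k$. Let $\RV=K/(1+\cM)$ be its leading term structure, and let $\RV^{\mathrm{eq}}$ be the collection of definable quotients of powers of $\RV$.

Let $\chi\colon K^n\to\RV^{\mathrm{eq}}$ be definable without further parameters. Its \emph{shadow} is the partition of $k^n$ according to $\dim\rtsp_x(\chi)$. By the main theorem of \cite{BWH}, the parts are constructible. Add their sets of $K$-points to the colouring, take the shadow again, and repeat. The sequence of partitions becomes stationary \cite[Proposition~4.3.1]{BWH}. Its limit $(S_d)_{0\le d\le n}$ is the \emph{riso-stratification} of $\chi$, and a \emph{stratum} is a connected component of some $S_d$.

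We use the following properties; see Lemma~4.4.5, Remark~4.5.5, Proposition~4.5.7, Lemma~4.5.8 and Theorem~4.6.4 of \cite{BWH}.
\begin{itemize}
\item[(S1)] Each $S_d$ is empty or smooth of pure dimension $d$, each $S_0\cup\dots\cup S_d$ is closed, and Whitney's conditions hold. A constructible set whose $K$-points form a union of fibres of $\chi$ is a union of strata.
\item[(S2)] For $x\in S_d$, the colouring $(\chi,S_d(K))$ is $T_xS_d$-trivial on $U_x$. If $W$ is a complement of $T_xS_d$, then $(x+W_K)\cap U_x\cap S_d(K)=\{x\}$.
\end{itemize}

Now let $X\subseteq\bA^n$ be the closed subscheme defined by $f=(f_1,\dots,f_\ell)$. Let $\chi^\set_X$ be the indicator function of $X(K)$, and put $\chi^\alg_X(a)=\rv(f(a))$. The riso-stratifications of these colourings are the \emph{set-theoretic} and the \emph{algebraic} riso-stratification of $X$.

For $x\in X(k)$, let $\tilde P_{X,x}(T)$ be the series whose coefficient of $T^r$, for $r\ge1$, is the class of the set of points of $X(k[t]/t^r)$ centred at $x$. Let $P_{X,x}(T)$ be the same series for the points which lift to $X(k[[t]])$. Classes are taken in the localized Grothendieck ring used in \cite[\S5.4]{BWH}, and $\LL$ is the class of $\bA^1$.
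\begin{itemize}
\item[(P)] Suppose that $\chi_X^\alg$ is $V$-trivial on $U_x$, with $\dim V=d$. Let $W$ be an affine subspace through $x$ complementary to $V$. Then
\begin{equation}\label{eq:P}
P_{X,x}(T)=\LL^{-d}P_{X\cap W,x}(\LL^dT),\qquad
\tilde P_{X,x}(T)=\LL^{-d}\tilde P_{X\cap W,x}(\LL^dT).
\end{equation}
\end{itemize}
This is \cite[Theorem~5.4.4]{BWH}. It is stated there for $V$ the tangent space of an algebraic riso-stratum, but its proof uses the stratification only to obtain the $V$-triviality of $\chi^\alg_X$.

\section{The schematic riso-stratification}\label{sec:constr}

\subsection{Residue schemes}
Let $X\subseteq\bA^n$ be a closed subscheme with ideal $I=(f_1,\dots,f_\ell)$.

\begin{defn}
For $a\in K^n$ and $\lambda\in K^\times$, let $I_{a,\lambda}\subseteq K[y_1,\dots,y_n]$ be the ideal generated by the $f_i(a+\lambda y)$. The \emph{residue scheme} $X(a,\lambda)\subseteq\bA^n_k$ is defined by the image of $I_{a,\lambda}\cap\cO[y]$ in $k[y]$. We put
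\[
\chi_X^\sch(a)=\Bigl(\rv(f(a)),\ \bigl(X(a,\lambda)\bigr)_{0<|\lambda|<1}\Bigr).
\]
\end{defn}

Residue schemes can be read off from a Hilbert scheme. Let $\bar X\subseteq\PP^n$ be the schematic closure of $X$, and let $H$ be the Hilbert scheme of subschemes of $\PP^n$ with the Hilbert polynomial of $\bar X$. Applying $x\mapsto\lambda^{-1}(x-a)$ to $\bar X$ defines a $k$-morphism
\[
h\colon\bA^n\times\mathbb G_m\to H .
\]
Since $H$ is projective, there is a specialization map $H(K)=H(\cO)\to H(k)$. A closed subscheme of $\bA^n_\cO$ which is flat over $\cO$ is the schematic closure of its generic fibre. Hence $X(a,\lambda)$ is the intersection with $\bA^n$ of the subscheme given by the specialization of $h(a,\lambda)$.

\begin{lem}\label{lem:def}
There is a definable map $K^n\to\RV^{\mathrm{eq}}$ with the same fibres as $\chi_X^\sch$.
\end{lem}

\begin{proof}
Call two points of $H$ equivalent if the corresponding subschemes have the same intersection with $\bA^n$. This relation $\sim$ is constructible, because it is the locus in $H\times H$ over which two closed subschemes of $\bA^n\times H\times H$ have the same fibre. The specialization map is definable: one scales the homogeneous coordinates to have norm $1$ and takes residues. Thus $(a,\lambda)\mapsto X(a,\lambda)$ is a definable map into $H(k)/{\sim}$, which is a definable set in $\RV^{\mathrm{eq}}$. The same formula works in every elementary extension of $K$.

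Multiplication by an element of $1+\cM$ is an automorphism of $\bA^n_\cO$ which is the identity on the special fibre. So $X(a,\lambda)$ depends only on $a$ and $\rv(\lambda)$. The graph of $\rv(\lambda)\mapsto X(a,\lambda)$, for $0<|\lambda|<1$, is therefore a set in $\RV^{\mathrm{eq}}$ which is definable uniformly in $a$.

The sort $\RV$ is stably embedded \cite{CHR}, so this graph is definable with parameters from $\RV$. By compactness, a single formula suffices for all $a$. Identify two parameters of that formula if they define the same set. The class of the parameter belonging to $a$, together with $\rv(f(a))$, is the required map.
\end{proof}

\begin{defn}
The \emph{schematic riso-stratification} of $X\subseteq\bA^n$ is the riso-stratification of $\chi_X^\sch$.
\end{defn}

\subsection{Independence of the embedding}
We show that the dimension of the triviality space depends only on the completed local ring. To this end, we first extend the colourings to an arbitrary proper ideal $I=(f_1,\dots,f_\ell)$ of $k[[x_1,\dots,x_n]]$. We still write $X$ for the germ it defines, and we work on $U=U_0$.

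The definition of $\chi_X^\alg$ needs no change. Its fibres do not depend on the generators, as in \cite[Lemma~4.7.1]{BWH}. Indeed, two tuples of generators satisfy $f'=Gf$ and $f=G'f'$ for matrices $G,G'$ of power series. Hence $|f'(a)|=|f(a)|$ on $U$. Since $G(a)\equiv G(0)$ modulo $\cM$, the value $\rv(f(a))$ determines $\rv(f'(a))$, and conversely.

For $a\in U$ and $0<|\lambda|<1$, the series $f_i(a+\lambda y)$ lie in the ring $\cO\langle y\rangle$ of restricted power series. We define $X(a,\lambda)$ as before, with $K\langle y\rangle$ and $\cO\langle y\rangle$ in place of the polynomial rings. For polynomial ideals the two definitions agree, because the completion of a flat $\cO$-algebra of finite type is flat over $\cO$ and has the same special fibre \cite{BL}.

In the next three lemmas, $*$ is either $\alg$ or $\sch$. We write $\chi$ for the colouring consisting of $\chi^*_X$ and finitely many subsets of $X(K)\cap U$. These subsets are carried along in each construction.

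\begin{lem}\label{lem:coord}
Let $g$ be a formal automorphism of $(\bA^n,0)$ with linear part $A$, and let $\chi'$ be the colouring of $X'=g(X)$. Then $\rtsp_0(\chi')=A\cdot\rtsp_0(\chi)$.
\end{lem}

\begin{proof}
This is clear if $g$ is linear, so assume that $A$ is the identity. For $a,b\in U$ we have
\[
|g(a)-g(b)-(a-b)|\le\max(|a|,|b|)\,|a-b|,
\]
so $g$ is a risometry of $U$. The substitution $y\mapsto\lambda^{-1}(g(a+\lambda y)-g(a))$ is an automorphism of $\cO\langle y\rangle$ which reduces to the identity. Hence $X'(g(a),\lambda)=X(a,\lambda)$. Using the generators $f\circ g^{-1}$ for $X'$, we obtain $\chi'\circ g=\chi$.
\end{proof}

\begin{lem}\label{lem:stab}
Let $\chi'$ be the colouring of $X'=X\times\{0\}\subseteq\bA^{n+1}$. Then $\rtsp_0(\chi')=\rtsp_0(\chi)\times\{0\}$.
\end{lem}

\begin{proof}
We have $\chi^\alg_{X'}(a,b)=\rv(f(a),b)$, and
\[
X'((a,b),\lambda)=
\begin{cases}
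X(a,\lambda)\times\{-\res(b/\lambda)\}&\text{if }|b|\le|\lambda|,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
So $\chi'(a,b)$ is determined by $\chi(a)$ and $b$, and $\chi'(a,0)$ determines $\chi(a)$. In particular, if $\psi$ straightens $\chi$, then $\psi\times\mathrm{id}$ straightens $\chi'$. This proves ``$\supseteq$''.

A straightener of $\chi'$ need not preserve the hyperplane $b=0$. To deal with this, we note that
\begin{equation}\label{eq:proj}
\chi'(a,b)=\chi'(a,0)\qquad\text{whenever }|b|<|f(a)|.
\end{equation}
This is clear for $\chi^\alg$, and it holds for the added subsets because neither point lies on $X'$. For the residue schemes, suppose first that $|f_i(a)|>|\lambda|$ for some $i$. Then $f_i(a+\lambda y)/f_i(a)$ reduces to $1$, and both residue schemes are empty. Otherwise $|b|<|\lambda|$, and both are equal to $X(a,\lambda)\times\{0\}$.

Let $V=\rtsp_0(\chi')$. By (R3), some straightener fixes the origin. For $v\in V$ and $\lambda\in\cM$, it sends $\lambda v$ to a point of $X'(K)$ with leading term $\rv(\lambda v)$. Hence $V\subseteq k^n\times\{0\}$.

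Write $k^n=V\oplus W$, and use (R3) to choose a straightener $\psi$ which is the identity on the slice belonging to $W\times k$. For $a\in U$, let $w$ be its component in $W_K$, and write $\psi(a,0)=(\psi_1(a),b)$. Then
\[
\chi'(\psi_1(a),b)=\chi'(w,0).
\]
In particular, $\rv(f(\psi_1(a)),b)=\rv(f(w),0)$, so either $b=0$ or $|b|<|f(\psi_1(a))|$. By \eqref{eq:proj}, we get $\chi(\psi_1(a))=\chi(w)$.

Finally, the equality $\rv(\psi(a,0)-\psi(a',0))=\rv(a-a',0)$ shows that $\psi_1$ satisfies \eqref{eq:riso}. By (R2), it is a risometry of $U$. Thus $\chi$ is $V$-trivial.
\end{proof}

\begin{lem}\label{lem:prod}
Let $\chi'$ be the colouring of $X'=X\times\bA^1$. Then $\rtsp_0(\chi')=\rtsp_0(\chi)\times k$.
\end{lem}

\begin{proof}
The germ $X'$ has the same equations as $X$, and $X'((a,b),\lambda)=X(a,\lambda)\times\bA^1$. So $\chi'$ has the same fibres as $(a,b)\mapsto\chi(a)$. Now apply (R4).
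\end{proof}

\begin{thm}\label{thm:functorial}
Let $*$ be $\alg$ or $\sch$. There is a unique way to assign to every $k$-scheme $X$ of finite type a partition $(S^*_d(X))_d$ into constructible subsets such that the following hold.
\begin{enumerate}
\item If $X$ is a closed subscheme of $\bA^n$, then $(S^*_d(X))_d$ is the restriction to $X$ of the riso-stratification of $\chi^*_X$.
\item If $\pi\colon Y\to X$ is smooth of relative dimension $m$, then $S^*_{d+m}(Y)=\pi^{-1}(S^*_d(X))$ for all $d$.
\end{enumerate}
\end{thm}

\begin{proof}
We first prove (2) for affine schemes $X$ and $Y$, each with an arbitrary closed embedding, and with the partitions defined by (1). We show by induction that the formula in (2) holds for each of the iterated shadows.

If $x\in k^n\setminus X$, then $\chi^*_X$ is constant on $U_x$. It follows that $\bA^n\setminus X$ lies in the top part of every iterated shadow. So the colouring which defines the next shadow amounts to $\chi_X^*$ together with finitely many constructible subsets of $X$. By the induction hypothesis, the corresponding subsets of $Y$ are their preimages.

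Let $y\in Y(k)$ and $x=\pi(y)$. Then $\hat\cO_{Y,y}\cong\hat\cO_{X,x}[[z_1,\dots,z_m]]$ over $\hat\cO_{X,x}$. This gives two presentations of $\hat\cO_{Y,y}$ as a quotient of a power series ring: one from the embedding of $Y$, and one from that of $X\times\bA^m$. After adding variables which are sent to $0$, both have the same number of variables. Two such presentations differ by an automorphism of the power series ring. This automorphism matches the added subsets, since on both sides they are pulled back from $X$.

By Lemmas~\ref{lem:coord}, \ref{lem:stab} and \ref{lem:prod}, the dimension of the triviality space at $y$ exceeds that at $x$ by $m$. This completes the induction.

Taking for $\pi$ the identity or an open immersion, we see that the partition of an affine scheme is independent of the embedding and compatible with restriction. So these partitions glue. Property (2) is local on $X$ and $Y$, and uniqueness is clear.
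\end{proof}

The analogous statement for $\chi^\set$ is due to Monreal \cite{Mo}.

\section{Normal flatness and Poincar\'e series}\label{sec:props}

\subsection{Tangent cones as residue schemes}
Let $X\subseteq\bA^n$ be a closed subscheme.

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item For $x\in X(k)$ and $0<|\lambda|<1$, we have $X(x,\lambda)=C_xX$.
\item For $a\in X(K)$ and all sufficiently small $\lambda$, the scheme $X(a,\lambda)$ is a cone with the same Hilbert function as $C_a(X_K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H$ is projective, $\lambda\mapsto h(a,\lambda)$ extends to a morphism $h_a\colon\bA^1_K\to H_K$. The deformation to the tangent cone is flat, and flat limits are unique. Hence the subscheme $h_a(0)$ meets $\bA^n$ in $C_a(X_K)$.

If $a=x$ is a $k$-point, then $h_a$ is defined over $k$. So $h_a(\lambda)$ specializes to $h_a(0)$ for every $\lambda\in\cM$, which gives (1).

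In general, the specialization map is locally constant for the valuation topology. So $h_a(\lambda)$ and $h_a(0)$ have the same specialization for small $\lambda$. Then $X(a,\lambda)$ is defined by the reduction of $J\cap\cO[y]$, where $J\subseteq K[y]$ is the homogeneous ideal of $C_a(X_K)$. In each degree, this reduction has the same dimension as $J$. This gives (2).
\end{proof}

\begin{prop}\label{prop:ridge}
For every $x\in X(k)$, we have $\rtsp_x(\chi_X^\sch)\subseteq\Rid_x(X)$.
\end{prop}

\begin{proof}
Let $v\in\rtsp_x(\chi^\sch_X)$, and let $\psi$ be a straightener fixing $x$. Choose $\lambda$ with $0<|\lambda|<1$, and put $a=\psi(x+\lambda v)$. The points $a$ and $x$ have the same colour, so $X(a,\lambda)=X(x,\lambda)=C_xX$. On the other hand, $(a-x)/\lambda$ lies in $\cO^n$ and has residue $v$, so $X(a,\lambda)=X(x,\lambda)-v$.
\end{proof}

The support of $X(a,\lambda)$ is the set of residues of the points of $\lambda^{-1}(X(K)-a)\cap\cO^n$. The same argument therefore recovers Monreal's result that
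\begin{equation}\label{eq:red}
\rtsp_x(\chi_X^\set)\ \text{ stabilizes }\ (C_xX)_{\mathrm{red}}.
\end{equation}

\subsection{Properties of the strata}
We use Bennett's criterion \cite{Be} in the following form. A $k$-scheme of finite type is normally flat along a smooth connected subvariety $S$ if and only if its Hilbert--Samuel function is the same at all closed points of $S$.

\begin{thm}\label{thm:main}
Let $X$ be a $k$-scheme of finite type. The partition $(S^\sch_d(X))_d$ is a Whitney stratification, and each of its strata $S$ has the following properties.
\begin{enumerate}
\item The scheme $X$ is normally flat along $S$.
\item For every $x\in S(k)$, we have $T_xS\subseteq\Rid_x(X)$.
\item For every $x\in S(k)$, both formulas \eqref{eq:P} hold with $d=\dim S$. Here a neighbourhood of $x$ is embedded in any affine space, and $W$ is any affine subspace through $x$ complementary to $T_xS$.
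\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:functorial}, we may assume that $X$ is closed in $\bA^n$. The first assertion is (S1). By (S2), the colouring $\chi_X^\sch$ is $T_xS$-trivial on $U_x$, and hence so is its component $\chi^\alg_X$. Thus (2) follows from Proposition~\ref{prop:ridge}, and (3) follows from (P).

For (1), fix $x\in S(k)$ and a complement $W$ of $T_xS$. By (S2) and (R3), there is a straightener $\psi$ of $(\chi^\sch_X,S(K))$ which is the identity on $(x+W_K)\cap U_x$. This slice meets $S(K)$ only in $x$. Hence
\[
\psi^{-1}(S(K)\cap U_x)=(x+(T_xS)_K)\cap U_x,
\]
and every $a\in S(K)\cap U_x$ has the same colour as $x$. By Lemma~\ref{lem:cone}, the Hilbert--Samuel function of $X_K$ at $a$ is that of $X$ at $x$.

For fixed $j$, the dimension of $\cO_{X_K,a}/\mathfrak m_a^{\,j}$ is the corank of a matrix whose entries are polynomials in $a$ over $k$. Since $S$ is smooth and connected, $S(K)\cap U_x$ is Zariski dense in $S_K$. So the value of this corank at $x$ is its generic value on $S$. This holds for all $x$ and $j$, and Bennett's criterion applies.
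\end{proof}

\section{Comparison with the earlier riso-stratifications}\label{sec:ex}

\subsection{Families of cones}
Both of our main examples are families of cones over smooth projective curves. We first check that such families are riso-trivial as sets, and that they remain so when a coordinate of degree $2$ is added.

Let $S$ be a smooth connected affine curve. Let $\mathcal C\subseteq\PP^{m-1}\times S$ be a smooth projective family of connected curves $C_s$ of degree at least $2$, and let $Y\subseteq\bA^m\times S$ be the family of their affine cones. We identify $S$ with the curve of vertices.

Let $\zeta$ be a regular function on $Y\setminus S$ which is homogeneous of degree $2$, extended by $0$ on $S$. Let $X\subseteq\bA^{m+1}\times S$ be a closed subscheme whose support is the graph of $\zeta$. The case $\zeta=0$ is allowed.

\begin{lem}\label{lem:cones}
For every $p\in S(k)$, we have $\rtsp_p(\chi^\set_X)=T_pS$. The set-theoretic riso-strata of $X$ are $S$ and $X\setminus S$.
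\end{lem}

\begin{proof}
Embed $S$ in an affine space. After a formal change of coordinates as in Lemma~\ref{lem:coord}, it is a coordinate axis, with coordinate $s$ vanishing at $p$. All maps below leave the coordinates normal to that axis unchanged, so we omit them.

For each $c\in\PP^{m-1}(k)$, choose an index $i=i(c)$ with $c_i\ne0$, and work in the affine chart $x_i=1$. Suppose that $c\in C_p$. Since $\mathcal C$ is smooth over $S$, there is a formal automorphism of $(\PP^{m-1},c)$ over $k[[s]]$, of the form
\[
u\mapsto u+s\,h_c(u,s),
\]
which carries the germ of $C_p$ to that of $C_s$. There is also a power series $\zeta_c(u,s)$ which restricts to $\zeta/x_i^2$ on the germ of $\mathcal C$. If $c\notin C_p$, put $h_c=0$ and $\zeta_c=0$.

For $x\in\cM^m\setminus\{0\}$, let $c$ be the reduction of $[x]\in\PP^{m-1}(K)$, so that $|x_i|=|x|$. For $s\in\cM$, put
\[
g(x,s)=s\,x_i\,h_c(x/x_i,s),\qquad Z(x,s)=x_i^2\,\zeta_c(x/x_i,s),
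\]
where the $i$-th coordinate of $h_c$ is $0$. Put $g(0,s)=0$ and $Z(0,s)=0$. We claim that
\begin{align*}
|g(x,s)-g(x',s)|&\le|s|\,|x-x'|,&
|g(x,s)-g(x,s')|&\le|x|\,|s-s'|,\\
|Z(x,s)-Z(x',s)|&\le\max(|x|,|x'|)\,|x-x'|,&
|Z(x,s)-Z(x,s')|&\le|x|^2|s-s'|.
\end{align*}
The estimates on the right are clear. If $|x-x'|<|x|$, then $x$ and $x'$ give the same $c$, and $|x/x_i-x'/x'_i|\le|x-x'|/|x|$. This yields the estimates on the left. Otherwise $|x-x'|=\max(|x|,|x'|)$, and they follow from $|g(x,s)|\le|s||x|$ and $|Z(x,s)|\le|x|^2$.

By these estimates and (R2), the maps
\[
(x,z,s)\mapsto(x+g(x,s),z,s)\qquad\text{and}\qquad(x,z,s)\mapsto(x,z+Z(x,s),s)
\]
are risometries. Both fix the $s$-axis. The first carries $Y_p\times\{0\}\times\cM$ to $Y\times\{0\}$, and the second carries $Y\times\{0\}$ to $X$. So $(X(K),S(K))$ is $T_pS$-trivial on $U_p$.

Risometries fixing $p$ preserve the reduced tangent cone, so $(C_pX)_{\mathrm{red}}=Y_p\times\{0\}\times T_pS$. Since $C_p$ is not a line, $Y_p$ is invariant under no non-zero translation. By \eqref{eq:red}, the triviality space is exactly $T_pS$.

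The reduced variety underlying $X\setminus S$ is smooth, so it is riso-trivial along its tangent spaces \cite[Proposition~4.5.7]{BWH}. The first shadow therefore divides $X$ into $S$ and $X\setminus S$. Our straighteners preserve $S$, so the later shadows are the same.
\end{proof}

\subsection{A normal counterexample to the ridge conjecture}
We use a classical family of space curves of degree $6$ and genus $3$. Its special member lies on a quadric and its general member does not.

\begin{thm}\label{thm:ridge}
There are a normal affine threefold $X$, a one-dimensional stratum $S$ of its set-theoretic riso-stratification, and a point $p\in S$ such that:
\begin{enumerate}
\item $\rtsp_p(\chi_X^\set)=T_pS$ is not contained in $\Rid_p(X)$;
\item the embedding dimension of $X$ is $6$ at $p$ and $5$ at the other points of $S$. In particular, $X$ is not normally flat along $S$.
\end{enumerate}
\end{thm}

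\begin{proof}
Let $Q=\{q=0\}\subseteq\PP^3$ be a smooth quadric, and let $C\subseteq Q$ be a smooth curve of type $(2,4)$. It has degree $6$ and genus $3$. For $j\ge1$ we therefore have
\[
H^1(\cO_C(j))=0,\qquad h^0(\cO_C(j))=6j-2.
\]
So the four coordinates form a basis of $H^0(\cO_C(1))$. The curve lies on no other quadric, since its degree exceeds $4$. Hence the map
\[
\Sym^2H^0(\cO_C(1))\to H^0(\cO_C(2))
\]
between spaces of dimension $10$ has a one-dimensional cokernel. Choose $z_0\in H^0(\cO_C(2))$ outside its image.

The normal bundle $N$ of $C$ in $\PP^3$ fits into an exact sequence
\[
0\to\cO_Q(C)|_C\to N\xrightarrow{\ dq\ }\cO_C(2)\to0 .
\]
The outer terms have degrees $16$ and $12$, so their $H^1$ vanishes. Thus $H^1(N)=0$, and $z_0=dq(\nu)$ for some $\nu\in H^0(N)$. The Hilbert scheme is smooth at $p=[C]$, so it contains a smooth affine curve $S$ through $p$ with tangent vector $\nu$.

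Let $\mathcal C\subseteq\PP^3\times S$ be the corresponding family. After shrinking $S$, we may assume that it is smooth, and that $p$ is the only zero of a function $s$ on $S$ with $ds(\nu)=1$. Put
\[
R=\bigoplus_{j\ge0}H^0(\mathcal C,\cO(j)),\qquad X=\Spec R .
\]
This is the section ring of a line bundle on a smooth variety, so $X$ is normal. For $j\ge1$, the module $R_j$ is locally free over $R_0=\cO(S)$, and its formation commutes with base change.

The section $q\in R_2$ vanishes on the fibre over $p$, so
\begin{equation}\label{eq:rel}
q(x)=s\,z
\end{equation}
for some $z\in R_2$. Its restriction to $C$ is $dq(\nu)=z_0$. Shrinking $S$ again, we may assume that the coordinates $x_1,\dots,x_4$ form a basis of $R_1$, and that $R_2=R_1^2+R_0z$. For $j\ge2$ we have $H^1(\cO_{C_s}(j-1))=0$, so $R_{j+1}=R_1R_j$ by Castelnuovo--Mumford regularity.

Thus $x_1,\dots,x_4,z$ embed $X$ in $\bA^5\times S$. Since $z^2\in R_1R_3$, the function $z$ vanishes wherever $x$ does. So $X$ is the graph of a homogeneous function of degree $2$ on the family of cones. By Lemma~\ref{lem:cones}, $S$ is a stratum and $\rtsp_p(\chi^\set_X)=T_pS$.

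The cotangent space of $X$ at a point of $S$ is graded. Its parts of degree $0$ and $1$ have dimensions $1$ and $4$, and its parts of degree at least $3$ vanish. At $p$, the part of degree $2$ is $R_2/(R_1^2+sR_2)$, which has basis $z$. At the other points of $S$ it vanishes, by \eqref{eq:rel}. This proves (2).

Consequently, the ideal $J\subseteq k[x_1,\dots,x_4,z,s]$ of $C_pX$ contains no non-zero linear form. By \eqref{eq:rel}, it contains the quadratic form $sz-q(x)$. If $T_pS$ were contained in the ridge, then $J$ would also contain $(s+1)z-q(x)$, and hence $z$. This contradiction proves (1).
\end{proof}

Passing to the algebraic riso-stratification does not restore normal flatness for general schemes.

\begin{exa}
Let $X\subseteq\bA^3$ be defined by $I=(x^2,y^2,sxy)$, and let $p=(0,0,s_0)$. We have $|xy|\le\max(|x^2|,|y^2|)$. Hence on $U_p$,
\[
\rv(x^2,y^2,sxy)=\rv(x^2,y^2,s_0xy),
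\]
which does not depend on $s$. So the $s$-axis is a single algebraic riso-stratum.

However, $I$ is homogeneous, so $C_0X=X$. Since $xy\notin I$, the $s$-axis is not in the ridge at the origin. Nor is $X$ normally flat along it, because $xy$ is a non-zero $s$-torsion element of the associated graded ring. The schematic riso-stratification puts the origin into $S_0$, by Theorem~\ref{thm:main}.
\end{exa}

We do not know whether the algebraic and the schematic riso-stratification can differ on a reduced scheme.

\subsection{The algebraic riso-stratification of a normal variety}

\begin{thm}\label{thm:jets}
There are a normal complete intersection threefold $X$ and a point $p$ on a one-dimensional set-theoretic riso-stratum of $X$ such that the formula \eqref{eq:P} for $\tilde P_{X,p}$ fails for a transversal hyperplane. The point $p$ is a zero-dimensional stratum of the algebraic riso-stratification.
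\end{thm}

\begin{proof}
Put $q_0=x_1x_2+x_3^2$, and let $g$ be a general quartic form in $x_1,\dots,x_4$. The surface $g=0$ avoids the vertex of the quadric cone $\{q_0=0\}\subseteq\PP^3$ and meets this cone in a smooth curve. So there is an open set $S\subseteq\bA^1$ containing $0$ over which the equations
\[
q_0(x)+s\,x_4^2=0,\qquad g(x)=0
\]
define a smooth family of curves in $\PP^3$. Let $X\subseteq\bA^4\times S$ be defined by the same equations. It is a complete intersection which is smooth outside the $s$-axis, so it is normal. By Lemma~\ref{lem:cones} with $\zeta=0$, the $s$-axis is a set-theoretic riso-stratum.

Let $p$ be the origin and let $W=\{s=0\}$. We compare the coefficients of $T^4$ in \eqref{eq:P}. A point over $k[t]/t^4$ centred at $p$ has the form
\[
x=ta+t^2b+t^3c,\qquad s=t\sigma_1+t^2\sigma_2+t^3\sigma_3 ,
\]
with $a,b,c\in k^4$ and $\sigma_i\in k$. The equation $g=0$ holds automatically. The other equation becomes
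\begin{equation}\label{eq:jet}
q_0(a)=0,\qquad a_2b_1+a_1b_2+2a_3b_3+\sigma_1a_4^2=0 .
\end{equation}
Let $J\subseteq\bA^{15}$ be the variety defined by \eqref{eq:jet}, and let $J'$ be defined by the same equations without the term $\sigma_1a_4^2$. The coefficients of $T^4$ in $\tilde P_{X,p}(T)$ and in $\LL^{-1}\tilde P_{X\cap W,p}(\LL T)$ are $[J]$ and $[J']$, respectively.

Where $(a_1,a_2,a_3)\ne0$, the second equation can be solved for one of the $b_i$, so these parts of $J$ and $J'$ have the same class. Where $a_1=a_2=a_3=0$, the only condition is $\sigma_1a_4=0$ for $J$, and there is no condition for $J'$. Hence
\[
[J]-[J']=\LL^{10}\bigl((2\LL-1)-\LL^2\bigr)=-\LL^{10}(\LL-1)^2 .
\]
This is non-zero, as its virtual Poincar\'e polynomial shows. So the formula fails.

By (P), the colouring $\chi^\alg_X$ is therefore not trivial along the $s$-axis on $U_p$. Its triviality space is contained in that of $\chi_X^\set$, which is the $s$-axis. Hence $\rtsp_p(\chi^\alg_X)=0$, and by (S2) the point $p$ is a zero-dimensional stratum.
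\end{proof}

\end{document}
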